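\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\relint}{relint}

\title[Short proofs for conically stable polynomials]
{Short proofs for the combinatorics and preservation of conically stable
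polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial in the entries of a complex symmetric matrix is psd-stable if it
does not vanish at any matrix with positive definite imaginary part. Codenotti,
Gardoll and Theobald showed that this property survives inversion and certain
initial forms, and they determined the possible supports of psd-stable
binomials.

We give short proofs of these theorems, with Hurwitz' Theorem as the only quoted
result. The main simplification is a lemma on the congruences $Z\mapsto DZD$
with diagonal $D$. Together with a count of angles, it makes derivatives, jump
systems, matrix completion and the Schur product theorem unnecessary, and it
sharpens the classification of binomials to a necessary and sufficient
condition.
\end{abstract}

\maketitle

\section{Introduction}

Stable polynomials extend real-rooted polynomials to several variables and are
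used in combinatorics, probability and statistical physics; see the survey
\cite{wagner}. J\"orgens and Theobald \cite{jt} replaced the orthant in the
definition of stability by a convex cone. For the cone of positive semidefinite
matrices, this \emph{conic stability} is called \emph{psd-stability}.

Codenotti, Gardoll and Theobald \cite{cgt} studied which operations preserve
conic stability and which supports it permits. They designate five theorems as
main results: a conic Lieb--Sokal Lemma, the preservation of psd-stability under
inversion and under initial forms, a degree bound for non-mixed polynomials, and
the classification of psd-stable binomials. This note treats all five. Statement
numbers from \cite{cgt} refer to the arXiv version.

On the side of \emph{preservation}, the inversion theorem is obtained in
\cite{cgt} from the psd-stability of the determinant, a localization of
eigenvalues and a formula for the imaginary part of an inverse. The theorem on
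initial forms is obtained from the Schur product theorem and entrywise
exponentials of matrices.

On the side of \emph{combinatorics}, the classification of binomials has the
longest proof in \cite{cgt}. It uses a matrix completion argument, a conic
Gau{\ss}--Lucas lemma, Br\"and\'en's theorem that stable polynomials are
supported on jump systems \cite{braenden}, and the reality of the coefficients
of hyperbolic polynomials. Repeated differentiation then reduces the problem to
several equations of low degree, which are solved case by case. We know of no
other proof of this classification or of the theorem on initial forms.

\smallskip
\noindent
{\bf Our contributions.}
1. \emph{Binomials.} We prove the classification \cite[Theorem~5.5]{cgt} from
two lemmas of a few lines each (Lemmas~\ref{le:angles} and~\ref{le:scaling}).
The proof needs neither differentiation nor induction, and it also determines
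the admissible coefficients. See Theorem~\ref{th:binomials}. The same lemmas
give the support theorems \cite[Theorems~5.1, 5.4 and~5.11]{cgt}.

2. \emph{Initial forms.} Lemma~\ref{le:scaling} also yields
\cite[Theorem~4.10]{cgt} under a weaker hypothesis, and it shows that these
initial forms contain diagonal variables only. See Theorem~\ref{th:initial}.

3. \emph{Inversion and the Lieb--Sokal Lemma.} We derive the inversion theorem
\cite[Theorem~4.3]{cgt} from a single inequality, which replaces
\cite[Lemmas~2.13 and 4.4--4.6]{cgt}. See Theorem~\ref{th:inversion}. We prove
the conic Lieb--Sokal Lemma \cite[Theorem~3.4]{cgt} without its degree
hypothesis for full-dimensional cones, and we show that it can fail for other
cones. These two proofs are shorter than those in \cite{cgt}, but their ideas
are classical \cite{siegel,ls}, and we do not claim a substantial improvement
over the classical arguments. The new simplifications are those in items 1
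and~2.

\medskip

Section~\ref{se:prelim} fixes the notation. Sections~\ref{se:conic}
and~\ref{se:psd} contain the preservation theorems, and Section~\ref{se:comb}
contains the theorems on supports. Nothing from Section~\ref{se:conic} is used
later.

\section{Preliminaries}\label{se:prelim}

We write $\HH=\{s\in\C:\Im(s)>0\}$. Vectors are set in bold, $\e_j$ is the
$j$-th unit vector, $\vv^H$ is the conjugate transpose of $\vv$, and $I$ is the
identity matrix. An inequality such as $c>0$ includes the assertion that $c$ is
real.

\subsection{Stable polynomials}

A polynomial in $\C[\z]=\C[z_1,\dots,z_n]$ is \emph{stable} if it has no zero in
$\HH^n$. We need one standard fact about limits.

\begin{proposition}[Hurwitz; see {\cite[Theorem~1.3.8]{rs}}]\label{pr:hurwitz}
Let $U\subseteq\C^N$ be open and connected. A locally uniform limit of
polynomials without zeros in $U$ either has no zero in $U$ or vanishes
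identically.
\end{proposition}

The next lemma restates the classification of stable binomials by Rinc\'on,
Vinzant and Yu \cite{rvy}. We include its proof.

\begin{lemma}\label{le:angles}
Let $\z^\alpha$ and $\z^\beta$ be coprime monomials of degrees $p\ge q$, where
$p\geq1$, and let $c\ne0$. Then $\z^\alpha-c\,\z^\beta$ is stable exactly in the
following cases:
\begin{enumerate}[label=\alph*)]
\item $(p,q)=(1,0)$ and $\Im(c)\le0$;
\item $(p,q)=(1,1)$ and $c<0$;
\item $(p,q)=(2,0)$ and $c>0$.
\end{enumerate}
In particular, if $s^d-c$ has no root in $\HH$, then $d\le2$, and $d=2$ forces
$c>0$.
\end{lemma}

\begin{proof}
On $\HH^n$, the moduli of the variables range over $(0,\infty)$ and their
arguments over $(0,\pi)$, all independently. So the values of
$\z^\alpha/\z^\beta$ are the numbers $\rho e^{i\theta}$ with $\rho>0$ and
$-q\pi<\theta<p\pi$. For $p+q\ge3$ these are all non-zero numbers. For
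$p+q\le2$ the omitted non-zero numbers are those listed.
\end{proof}

\subsection{Conic stability}

For a closed, convex cone $K\subseteq\R^n$, put
$T_K=\{\z\in\C^n:\Im(\z)\in\relint K\}$. A polynomial is \emph{$K$-stable} if it
has no zero in $T_K$. If $K$ is full-dimensional, then $T_K$ is open and convex,
so that Hurwitz' Theorem applies.

\subsection{Positive semidefinite stability}

The \emph{Siegel upper half-space} $\HH_n$ consists of the complex symmetric
$n\times n$ matrices with positive definite imaginary part. It is open and
convex in the space of complex symmetric matrices. If $X,Y$ are real symmetric
and $\vv\in\C^n$, then $\vv^HX\vv$ and $\vv^HY\vv$ are real. Hence, for a
complex symmetric matrix $Z=X+iY$,
\begin{equation}\label{eq:positive}
 Z\in\HH_n\quad\Longleftrightarrow\quad
 \Im(\vv^HZ\vv)>0\ \text{ for all }\vv\in\C^n\setminus\{0\}.
\end{equation}

Let $\C[Z]$ be the polynomial ring in the variables $z_{jk}=z_{kj}$. An element
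of $\C[Z]$ is \emph{psd-stable} if it has no zero in $\HH_n$. A product is
psd-stable if and only if all its factors are.

As in \cite{cgt}, a monomial is written as
$Z^\alpha=\prod_{j,k}z_{jk}^{\alpha_{jk}}$ with a symmetric matrix $\alpha$, so
the exponent of an off-diagonal variable is split equally between $\alpha_{jk}$
and $\alpha_{kj}$. The \emph{support} $\supp(f)$ is the set of exponent matrices
occurring in $f$. Let $\rr(\alpha)$ be the vector of row sums,
\[
 r_j(\alpha)=\sum_{k}\alpha_{jk}.
\]
Thus $2r_j(\alpha)$ counts how often $j$ occurs as a subscript in $Z^\alpha$,
and $\sum_j r_j(\alpha)$ is the degree of $Z^\alpha$. For example,
$z_{11}z_{22}$ and $z_{12}^2$ both have the row sums $(1,1)$.

A monomial is \emph{diagonal} if it contains no variable $z_{jk}$ with
$j\ne k$. It is \emph{off-diagonal} if it is non-constant and contains no
variable $z_{jj}$. The diagonal monomials are psd-stable, and all other
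monomials vanish at $iI\in\HH_n$. Hence, as noted in \cite{cgt}, \emph{every
psd-stable polynomial contains a diagonal monomial}.

\section{Preservers for conic stability}\label{se:conic}

In \cite[Theorem~3.4]{cgt}, the polynomial $f$ below is required to have degree
at most one in direction $\vv$. The logarithmic derivative, whose use here goes
back to Lieb and Sokal \cite[Lemma~2.3]{ls}, makes this unnecessary.

\begin{theorem}[Conic Lieb--Sokal Lemma]\label{th:ls}
Let $K$ be full-dimensional, let $\vv\in K$, and let $g(\z)+yf(\z)$ be
$(K\times\R_{\ge0})$-stable. Then $g-\partial_\vv f$ is $K$-stable or zero.
\end{theorem}

\begin{proof}
The case $f=0$ is clear. Otherwise $f$ is $K$-stable by Hurwitz' Theorem, being
the limit of $(g+i\lambda f)/(i\lambda)$ for $\lambda\to\infty$. Fix
$\z\in T_K$. The root $y=-g(\z)/f(\z)$ is not in $\HH$, and the roots
$t_1,\dots,t_d$ of $t\mapsto f(\z+t\vv)$ have negative imaginary parts (possibly
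$d=0$). Therefore
\[
 \frac{g(\z)-\partial_\vv f(\z)}{f(\z)}
 =\frac{g(\z)}{f(\z)}+\sum_{k=1}^d\frac1{t_k}
\]
has non-negative imaginary part. So $g-\partial_\vv f+i\varepsilon f$ is
$K$-stable for all $\varepsilon>0$, and Hurwitz' Theorem finishes the proof.
\end{proof}

\begin{example}
Full-dimensionality is assumed in \cite{jt} but not in
\cite[Theorem~3.4]{cgt}, and it cannot be omitted. Take
$K=\R_{\ge0}\times\{0\}$, $\vv=\e_1$, $g=z_2$ and $f=1$. Since $z_2$ is real on
$T_K$, the polynomial $z_2+y$ is $(K\times\R_{\ge0})$-stable. But
$g-\partial_\vv f=z_2$ vanishes at $(i,0)\in T_K$.
\end{example}

\section{Preservers for psd-stability}\label{se:psd}

We first treat inversion and then turn to initial forms.

\begin{theorem}[{\cite[Theorem~4.3]{cgt}}]\label{th:inversion}
For every psd-stable $f\in\C[Z]$, the expression
$\det(Z)^{\deg f}f(-Z^{-1})$ is a psd-stable polynomial.
\end{theorem}

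\begin{proof}
It is a polynomial because $Z^{-1}=\adj(Z)/\det(Z)$. Let $Z\in\HH_n$,
$\vv\ne0$ and $\w=Z\vv$. By \eqref{eq:positive}, $\Im(\vv^H\w)>0$. Thus
$\w\neq0$, so $Z$ is invertible, and
\[
 \Im\bigl(\w^H(-Z^{-1})\w\bigr)=-\Im(\w^H\vv)=\Im(\vv^H\w)>0.
\]
As $\w$ runs through all non-zero vectors, the symmetric matrix $-Z^{-1}$ lies
in $\HH_n$. So neither $\det(Z)$ nor $f(-Z^{-1})$ is zero.
\end{proof}

The same argument, applied to one block of a block diagonal matrix, gives
\cite[Corollary~4.7]{cgt}.

\begin{remark}
The invariance of $\HH_n$ under $Z\mapsto-Z^{-1}$ is a special case of the
action of the symplectic group \cite{siegel}, and exchanging $\vv$ and $Z\vv$ is
the usual device for inverting a dissipative operator. Any proof of
Theorem~\ref{th:inversion} also proves this invariance. Indeed, for real
$\uu\ne0$, apply the theorem to all the polynomials $\uu^TZ\uu-c$ with
$\Im(c)\le0$ to obtain $\uu^T(-Z^{-1})\uu\in\HH$.
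\end{remark}

For a real symmetric matrix $W$, the \emph{initial form} $\init_W(f)$ is the sum
of those terms $c_\alpha Z^\alpha$ of $f$ for which
$\langle W,\alpha\rangle=\sum_{j,k}w_{jk}\alpha_{jk}$ is maximal. For
$\w\in\R^n$, let $f_\w$ be the sum of those terms for which
$\langle\w,\rr(\alpha)\rangle$ is maximal.

The following lemma is our main tool. Rescaling and passing to a limit is the
familiar way to treat initial forms; see \cite[Proposition~2.6]{ks} and
\cite[Theorem~2.5 and Lemma~4.9]{cgt}. The point is to rescale by congruences
only, which visibly preserve $\HH_n$, and to read the outcome as a condition on
the support.

\begin{lemma}\label{le:scaling}
If $f$ is psd-stable and $\w\in\R^n$, then $f_\w$ is psd-stable. In particular,
the maximum $m$ of $\langle\w,\rr(\alpha)\rangle$ over $\supp(f)$ is attained at
a diagonal monomial.
\end{lemma}

\begin{proof}
For $\lambda>0$, put $D=\Diag(\lambda^{w_1/2},\dots,\lambda^{w_n/2})$. The map
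$Z\mapsto DZD$ preserves $\HH_n$ and multiplies $Z^\alpha$ by
$\lambda^{\langle\w,\rr(\alpha)\rangle}$. So the polynomials
$\lambda^{-m}f(DZD)$ are psd-stable, and for $\lambda\to\infty$ they converge
coefficientwise to $f_\w\ne0$. By Hurwitz' Theorem, $f_\w$ is psd-stable. It
therefore contains a diagonal monomial.
\end{proof}

A positive definite matrix $W$ satisfies the hypothesis of the next theorem,
because $(\e_j-\e_k)^TW(\e_j-\e_k)>0$. This case is \cite[Theorem~4.10]{cgt}.

\begin{theorem}\label{th:initial}
Let $f$ be psd-stable, and let $2w_{jk}<w_{jj}+w_{kk}$ for all $j\ne k$. Then
$\init_W(f)$ is psd-stable and contains diagonal variables only.
\end{theorem}

\begin{proof}
Put $\w=(w_{11},\dots,w_{nn})$ and let $m$ be as in Lemma~\ref{le:scaling}. For
$\alpha\in\supp(f)$,
\[
 \langle W,\alpha\rangle\le\sum_{j,k}\frac{w_{jj}+w_{kk}}2\,\alpha_{jk}
 =\langle\w,\rr(\alpha)\rangle\le m.
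\]
Equality holds throughout precisely for the diagonal monomials of $f_\w$, and by
the lemma there is at least one. Hence
$\init_W(f)(Z)=f_\w(\Diag(z_{11},\dots,z_{nn}))$. For $Z\in\HH_n$ this is
non-zero, since $f_\w$ is psd-stable and the diagonal part of $Z$ lies in
$\HH_n$.
\end{proof}

\section{Combinatorics of psd-stable polynomials}\label{se:comb}

We begin with the general condition on supports and then consider special
families.

\begin{theorem}[{\cite[Theorem~5.1]{cgt}}]\label{th:structure}
A psd-stable polynomial which involves $z_{jk}$ also involves $z_{jj}$ and
$z_{kk}$.
\end{theorem}

\begin{proof}
Some exponent matrix in the support has a positive $j$-th row sum. By
Lemma~\ref{le:scaling} with $\w=\e_j$, so does a diagonal one, and its monomial
contains $z_{jj}$. The same holds for $k$.
\end{proof}

\subsection{Binomials and non-mixed polynomials}

A polynomial is \emph{non-mixed} if each of its monomials is diagonal or
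off-diagonal. A \emph{binomial} has exactly two non-zero terms. We prove the
following two theorems.

\begin{theorem}[{\cite[Theorem~5.4]{cgt}}]\label{th:nonmixed}
A psd-stable, homogeneous, non-mixed polynomial which contains an off-diagonal
monomial has degree at most $2$.
\end{theorem}

\begin{theorem}\label{th:binomials}
A binomial is psd-stable if and only if it is the product of a non-zero
constant, a diagonal monomial and one of the following polynomials:
\begin{enumerate}[label=\alph*)]
\item $z_{jj}-c$, where $c\ne0$ and $\Im(c)\le0$;
\item $z_{jj}-c\,z_{kk}$, where $j\ne k$ and $c<0$;
\item $z_{jj}z_{kk}-c$, where $c>0$ and $j=k$ is allowed;
\item $z_{jj}z_{kk}-c\,z_{jk}^2$, where $j\ne k$ and $0<c\le1$.
\end{enumerate}
\end{theorem}

The ``only if'' part contains \cite[Theorem~5.5]{cgt}, where the coefficient in
d) is shown to be real.

The first proof uses test matrices with constant diagonal and real off-diagonal
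entries, as does \cite{cgt}. Letting the off-diagonal entries vary independently
and using Lemma~\ref{le:angles} settles all degrees and coefficients at once.

\begin{proof}[Proof of Theorem~\ref{th:nonmixed}]
Let $f=g+h$ have degree $d$, where $g$ collects the diagonal terms and $h\ne0$
the off-diagonal terms. Choose a real symmetric matrix $X$ with zero diagonal
and $h(X)\ne0$. For $s\in\HH$ we have $sI+X\in\HH_n$, so
\[
 f(sI+X)=g(I)\,s^d+h(X)
\]
has no root in $\HH$. Since $i^dg(I)=f(iI)\ne0$, Lemma~\ref{le:angles} gives
$d\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:binomials}]
A monomial factor is psd-stable if and only if it is diagonal. So it suffices to
consider $f=Z^\alpha-cZ^\beta$ with coprime monomials and $c\neq0$. If both
monomials are diagonal, then psd-stability means stability in
$z_{11},\dots,z_{nn}$, and Lemma~\ref{le:angles} gives exactly a)--c).

Now let $f$ be psd-stable, and let one monomial, say $Z^\beta$, not be diagonal.
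Apply Lemma~\ref{le:scaling} with $\w=\rr(\beta)-\rr(\alpha)$. It shows that
$Z^\alpha$ is diagonal and that
$\|\w\|^2=\langle\w,\rr(\beta)\rangle-\langle\w,\rr(\alpha)\rangle\le0$. Thus
\begin{equation}\label{eq:rows}
 \rr(\beta)=\rr(\alpha)=(\alpha_{11},\dots,\alpha_{nn}).
\end{equation}
In particular, $f$ is homogeneous. By \eqref{eq:rows}, a diagonal variable
dividing $Z^\beta$ would also divide $Z^\alpha$. So $Z^\beta$ is off-diagonal,
and by Theorem~\ref{th:nonmixed} it is a product of one or two off-diagonal
variables. Again by \eqref{eq:rows}, each subscript occurs in this product an
even number of times. Hence $Z^\beta=z_{jk}^2$ and $Z^\alpha=z_{jj}z_{kk}$ for
some $j\ne k$.

Put $X=\e_j\e_k^T+\e_k\e_j^T$. As $f(sI+X)=s^2-c$ has no root in $\HH$, we have
$c>0$. If $c>1$, then $f$ vanishes at $i(I+c^{-1/2}X)\in\HH_n$. Therefore
$0<c\le1$.

Conversely, let $0<c\le1$ and $Z\in\HH_n$, and put $Y=\Im(Z)$. The polynomial in
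d) is the determinant of
\[
 \begin{pmatrix} z_{jj}&\sqrt c\,z_{jk}\\ \sqrt c\,z_{jk}&z_{kk}\end{pmatrix}.
\]
This matrix lies in $\HH_2$, since $y_{jj}>0$ and $c\,y_{jk}^2<y_{jj}y_{kk}$. By
\eqref{eq:positive} its kernel is trivial, so its determinant is non-zero.
\end{proof}

\begin{example}
The conclusion $Z^\beta=z_{jk}^2$ does not extend from binomials to all
non-mixed quadratic forms, contrary to \cite[Theorem~5.8]{cgt}. For $n=3$, the
form $(\tr Z)^2-(z_{12}+z_{13})^2$ contains $z_{12}z_{13}$. It is psd-stable,
because its factors are $\tr Z\pm(z_{12}+z_{13})$ and every positive definite
$Y$ satisfies
$|y_{12}|+|y_{13}|<\frac12(y_{11}+y_{22})+\frac12(y_{11}+y_{33})<\tr Y$.
\end{example}

\subsection{Polynomials of determinants}

Lemma~\ref{le:angles} also replaces the jump systems in the proof of
\cite[Theorem~5.11]{cgt}. Let $Z$ be block diagonal with blocks $Z_1,\dots,Z_k$
of sizes $d_1,\dots,d_k$, and write $\det(Z)^\beta=\prod_j\det(Z_j)^{\beta_j}$
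for $\beta\in\mathbb{Z}_{\ge0}^k$. These products are linearly independent,
since the $k$ determinants can take arbitrary values independently. A
\emph{polynomial of determinants in standard form} is
\[
 f=\det(Z)^\gamma\tilde f,\qquad \tilde f=\sum_{\beta\in B}c_\beta\det(Z)^\beta,
\]
where all $c_\beta$ are non-zero and $\min_{\beta\in B}\beta_j=0$ for every $j$.

\begin{theorem}[{\cite[Theorem~5.11]{cgt}}]
Let $f$ as above be psd-stable, and let $j$ be an index with
$C:=\max_{\beta\in B}\beta_j>0$. Then $d_j\le2$. If $d_j=2$, then $B$ is closed
under replacing the $j$-th coordinate by any of $0,1,\dots,C$.
\end{theorem}

\begin{proof}
Let $j=1$, and write the psd-stable factor $\tilde f$ as
$\sum_{l=0}^Cg_l\det(Z_1)^l$ with polynomials $g_l$ in the other blocks. The
points of $\HH_{d_2}\times\dots\times\HH_{d_k}$ with $g_0g_C\neq0$ form a
non-empty open set $U$ (a single point if $k=1$). At each point of $U$, the
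roots of $\sum_lg_lu^l\in\C[u]$ are non-zero and differ from $\det(sI)=s^{d_1}$
for all $s\in\HH$. By Lemma~\ref{le:angles}, $d_1\le2$.

If $d_1=2$, the same lemma shows that all these roots are positive. By Vieta's
formulas, each $g_l/g_C$ is then real and non-zero on $U$. A real-valued
holomorphic function is locally constant, so the polynomial $g_l$ is a non-zero
constant multiple of $g_C$. Thus the same products of determinants occur in all
of $g_0,\dots,g_C$, which is the claim.
\end{proof}

\end{document}
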